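\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\usepackage[authoryear,round]{natbib}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{\textsc{Trembling into Cooperation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether reputation can force two equally patient players to coordinate in every equilibrium, pure or mixed, of a repeated game with simultaneous moves and perfect monitoring. When interests are identical, it can. It is enough that each player may be a type who takes the efficient action but trembles with probability $1/\sqrt t$ in period $t$. A countable set of pure types also works, whereas in a $2\times2$ example every finite set fails. We then bound the loss when interests are slightly misaligned.
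\end{abstract}

\section{Introduction}

``Two men, who pull the oars of a boat, do it by an agreement or convention, tho' they have never given promises to each other'' \citep[III.ii.2]{hume}. Hume's rowers want the same thing, see each other's strokes, and have plenty of time. Yet the theory of repeated games allows them to drift forever, each resting because he expects the other to rest. It seems that either could break the deadlock by rowing until he is taken for the sort of man who rows. Does this work? And what sort of man must he be taken for?

\citet{as} gave a partial answer. In games with common interests, a small chance that each player is an automaton with bounded recall makes every \emph{pure} equilibrium nearly efficient. Their argument relies on purity: a player who leaves the equilibrium path is then believed to be an automaton for sure. \citet{ct} showed how much mixing can undo. In a $2\times2$ game with identical payoffs, a small chance that one player always takes the efficient action leaves sequential equilibria in which patient players get almost nothing. Later positive results for such games change the timing of moves, the monitoring, or the players' time preferences. To our knowledge it has remained open whether \emph{any} commitment types force cooperation in all equilibria of the standard model, even in that example.

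We show that they do, in every finite two-player game with identical interests. The type we use ignores its opponent and does not depend on the discount factor $\delta$. In period $t$ it randomizes uniformly with probability $1/\sqrt t$, and otherwise plays its part of an efficient profile. If each player has positive probability of being this type, every Nash equilibrium is within $O((1-\delta)^{1/4})$ of the first best. If only one player does, the same holds for every perfect Bayesian equilibrium. The result also covers long finite horizons.

The trembles change what a mistake reveals. A type that never errs is ruled out by one error. A rational player can therefore imitate it almost perfectly, so that her reputation grows slowly, while keeping a small chance of losing that reputation at once. This chance is enough to deter her opponent from cooperating. When the type itself errs, a few extra errors say very little. A player who wants a reputation can build it at a rate that is first order in the gap between her predicted behavior and that of the type, while her opponent expects it to erode at a rate that is only second order. Either the gap is large and she can quickly gain his confidence, or it is small and he can safely cooperate.

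We also show that no finite set of pure types can replace the trembles. In the example of Cripps and Thomas, any such perturbation that is small enough leaves a Nash equilibrium with payoffs near zero. So the Aumann--Sorin theorem fails for mixed equilibria under every bound on recall. With identical interests, its conclusion is restored by adding the trembling types, or by using a suitable countable set of finite automata. Finally, we bound the loss when the players agree on the best outcome but their payoffs differ slightly. We do not settle the case of common interests with large payoff differences.

\section{Related Literature}

The paper connects work on perturbed common-interest games, on reputation between long-run players, and on timing in coordination problems.

\paragraph{Perturbation and cooperation.}
Besides \citet{as}, whose Section 11 collects counterexamples and conjectures on the scope of their theorem, \citet{ans} obtain efficiency when strategies must be computable. \citet{et01} study undiscounted games and show that strong efficiency results there require types who punish as severely as possible. Our types never punish. That mixing can defeat particular pure types is known from \citet{ct}; our negative result covers every finite set of them, on both sides.

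\paragraph{Reputation with equal patience.}
Commitment types go back to \citet{kw} and \citet{mr}. The payoff bounds of \citet{fl89,fl92}, \citet{schmidt}, and \citet{cflp} require one player to be much more patient than the other. With equal patience and a simple commitment type, \citet{chan} proves a folk theorem outside two special classes: games with a strictly dominant commitment action, and the games of strictly conflicting interests analyzed by \citet{cdp}.

The closest positive results are those of \citet{ae12}, for stage games of perfect information, and \citet{ae15}, where the uninformed player's actions are observed with noise. Unpublished work by \citet{cf} also studies equal patience under imperfect monitoring. The idea that noise can revive reputation comes from these last two papers. Here monitoring is perfect, and only commitment types are required to randomize. Like \citet{cdp} and \citet{ae12}, we compare worst equilibrium payoffs across reputation levels using the incentives of both players. Measuring reputation by a log posterior and its drift by relative entropy follows \citet{gossner}.

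\paragraph{Timing.}
Efficient coordination can also be forced by irreversible moves \citep{gale} or asynchronous ones \citep{lm}. The latter result, like ours, concerns identical interests, and \citet{yoon} shows that a folk theorem returns once payoffs have full dimension. Section~\ref{sec:mis} examines how our result depends on payoffs being exactly equal.

\section{Baseline Model}

\paragraph{Stage game} In periods $t=1,2,\dots$, players 1 (she) and 2 (he) simultaneously choose actions from finite sets $A_1$ and $A_2$, each with at least two elements. Let $m:=|A_1|$. Past actions are perfectly observed. We assume that some profile $a^*=(a_1^*,a_2^*)$ maximizes both stage payoffs $g_1$ and $g_2$. It is convenient to work with the \emph{losses} $\ell_i:=g_i(a^*)-g_i$, scaled to lie in $[0,1]$. The \emph{misalignment} of the game is
\[
\gamma:=\max_{A_1\times A_2}|\ell_1-\ell_2|,
\]
and interests are \emph{identical} if $\gamma=0$.

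\paragraph{Time} Both players give period $t$ the weight $\rho_t$, where $\rho_1\ge\rho_2\ge\dots\ge0$ and $\sum_t\rho_t=1$. We measure impatience by $r:=\rho_1$. Under discounting, $\rho_t=(1-\delta)\delta^{t-1}$ and $r=1-\delta$. With equal weights on $H$ periods, $r=1/H$. Write $P_t:=\sum_{s\ge t}\rho_s$ for the weight that remains at $t$, with $P_\infty:=0$.

\paragraph{Types} Independently across players, player $i$ is \emph{committed} with probability $\e_i<1$ and \emph{normal} otherwise. A committed player follows a strategy, her \emph{commitment type}, drawn from a commonly known distribution on a countable set. A normal player minimizes the expectation of $\sum_t\rho_t\ell_i$. Equilibrium payoffs and losses always refer to normal players. Equilibria exist, as limits of equilibria of truncated games \citep{fl83}.

\begin{example}[The boat]\label{ex:boat}
Each player chooses $C$ or $D$. Both receive $1$ if both choose $C$, and $0$ otherwise. Payoffs are discounted. This is the game of \citet{ct}.
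\end{example}

\section{Pure Commitment}

We begin with what does not work. The first observation, which is in the spirit of \citet{schmidt} and \citet{cst}, is that small one-sided perturbations do little to restrict Nash equilibria.

\begin{lemma}[Waiting]\label{lem:wait}
In Example~\ref{ex:boat}, let $\e_1=\mu>0$ and $\e_2=0$, with arbitrary commitment types. If the integer $N\ge0$ satisfies $(1-\mu)\delta^N\ge1-\delta+\mu$, there is a Nash equilibrium in which player 1's payoff is $\delta^N$.
\end{lemma}

\begin{proof}
Player 2 plays $D$ for $N$ periods whatever happens. He then plays $C$ until player 1 plays $D$ in some period after $N$, and from then on he best responds to his posterior over commitment types, or plays arbitrarily if it is undefined. The normal player 1 draws a commitment type from their distribution, follows it for $N$ periods, and then plays $C$. If player 2 departs from his strategy, she plays $D$ forever.

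She earns $\delta^N$ and cannot earn more. At any history on the path at which she may be normal, the probability that she is committed is at most $\mu$. There player 2's normalized continuation payoff is at least $(1-\mu)\delta^N$ if he conforms and at most $1-\delta+\mu$ if he departs. At the other histories on the path he best responds by construction.
\end{proof}

One must therefore either require sequential rationality or perturb both players. \citet{ct} show that the first is not enough for the type that always plays $C$. The second is not enough for any finite set of pure types.

\begin{proposition}[Finitely many pure types]\label{prop:finite}
In Example~\ref{ex:boat}, for every $n$ and $\eta>0$ there are $\bar\e>0$ and $\bar\delta<1$ with the following property. If the players have at most $n$ commitment types in total, all pure, and if $\e_1,\e_2\le\bar\e$ and $\delta\ge\bar\delta$, then some Nash equilibrium gives both players payoffs of at most $\eta$.
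\end{proposition}

For each bound on recall there are finitely many pure strategies, so Proposition~\ref{prop:finite} applies to perturbations by such strategies. The proof is an induction on the number of types. In the first period each player is very likely to take an action that rules out one of her types. Neither can then preserve all the types by acting alone, and the continuation equilibria can be tuned to make both willing to mix. Proofs not given in the text are in the Appendix.

\section{Trembling Commitment}

We now turn to types that cannot be ruled out. Fix tremble rates $\theta_t\in(0,1]$. In period $t$, whatever the history, player $i$'s \emph{trembler} plays $a_i^*$ with probability $1-\theta_t$ and randomizes uniformly over $A_i$ with probability $\theta_t$. Write $f_t$ for the mixed action of player 1's trembler.

\begin{assumption}\label{ass:main}
For some $p>0$ and $T\in\{1,2,\dots,\infty\}$:
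\begin{itemize}
\item[(i)] \textbf{Small errors}: conditional on being committed and on any period-$t$ history, player $i$ plays every action with positive probability and plays $a_i^*$ with probability at least $1-\theta_t$.
\item[(ii)] \textbf{Trembling}: player 1 has a set of commitment types, of prior probability $p$, conditional on which she plays $f_t$ at every history of every period $t\le T$.
\item[(iii)] \textbf{Equilibrium}: either $\e_2>0$ and equilibrium means Nash equilibrium, or $\e_2=0$ and it means perfect Bayesian equilibrium.
\end{itemize}
\end{assumption}

In a perfect Bayesian equilibrium, beliefs about player 1 are updated by Bayes' rule from her own actions, and normal players optimize at every history. The \emph{leading case} of Assumption~\ref{ass:main} is that every committed player is a trembler, so that $p=\e_1$ and $T=\infty$. The extra generality is used only for Proposition~\ref{prop:pure}(ii). Let $\Lambda:=1+\log(1/p)$.

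\begin{proposition}[Trembles force cooperation]\label{prop:main}
Suppose that interests are identical and Assumption~\ref{ass:main} holds with $\theta_t=1/\sqrt t$. In every equilibrium, each player's loss is at most
\[
200\sqrt{m\Lambda}\;r^{1/4}+P_{T+1}.
\]
In the leading case, all equilibrium payoffs therefore converge to the efficient payoff as $r\to0$.
\end{proposition}

The prior enters only through its logarithm. It may even vanish as the players become patient, provided that $\log(1/p)=o(r^{-1/2})$. We prove the proposition through three lemmas, which hold under Assumption~\ref{ass:main} for any tremble rates and any $\gamma$.

\paragraph{Beliefs and values} Fix an equilibrium. By Assumption~\ref{ass:main}(i), Bayes' rule defines at every history $h$ the probability $\mu_i(h)$ that player $i$ is committed, with $\mu_2\equiv0$ if $\e_2=0$. Her \emph{commitment behavior} is the distribution of her action at each history conditional on being committed. Her \emph{predicted behavior} is the unconditional distribution.

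For a period-$t$ history $h$, consider the expectation of $\sum_{s\ge t}\rho_s\ell_i$ when $i$'s opponent follows his predicted behavior from $h$ on. We do not renormalize the weights. Let $V_i(h)$ be its minimum over $i$'s strategies. Let $F_i(h)$ and $W_i(h)$ be its values when $i$ follows her commitment behavior and her predicted behavior, respectively. Then
\begin{equation}
\text{if $\mu_i(h)<1$, the normal player $i$'s strategy attains $V_i(h)$.}\tag{OPT}\label{eq:opt}
\end{equation}
In a perfect Bayesian equilibrium this holds by definition. When $\e_2>0$, both predicted behaviors have full support, so $\mu_i(h)<1$ implies that the normal player $i$ reaches $h$ with positive probability, and \eqref{eq:opt} follows from Nash equilibrium. Thus the equilibrium losses are $V_i(\varnothing)$, and
\begin{equation}\label{eq:mix}
W_i(h)=\mu_i(h)F_i(h)+(1-\mu_i(h))V_i(h).
\end{equation}

Even with identical interests $V_1$ and $V_2$ can differ, because each player knows her own type. The first lemma shows that they differ little. Define the nonincreasing sequences
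\[
S_t:=\sum_{s\ge t}\rho_s\theta_s,\qquad G_t:=\rho_t+2S_t+\gamma P_t,\qquad \Gamma_t:=G_t+\gamma P_t.
\]
For a player with $\e_i>0$, call an action \emph{conclusive} at $h$ if $\mu_i(h)=1$ or if her normal type plays it with probability zero at $h$.

\begin{lemma}[Alignment]\label{lem:align}
Let $h$ be a period-$t$ history.
\begin{itemize}
\item[(a)] A player who takes a conclusive action at $h$ and then follows her commitment behavior loses at most $G_t$.
\item[(b)] $|V_1(h)-V_2(h)|\le\Gamma_t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $i$ be that player and $j$ her opponent. At each resulting history $h'$ we have $\mu_i(h')=1$, so her predicted behavior is her commitment behavior from then on. By always playing $a_j^*$, player $j$ loses at most $S_{t+1}$, so $V_j(h')\le S_{t+1}$. If $j$ is committed, he loses at most $2S_{t+1}$. By \eqref{eq:mix}, $W_j(h')\le2S_{t+1}$. Hence $F_i(h')=W_i(h')\le2S_{t+1}+\gamma P_{t+1}$, and period $t$ adds at most $\rho_t$.

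(b) We first show that $W_i(h)\le V_i(h)+G_t$. This is immediate if $\e_i=0$. Otherwise let $\Delta_t$ be the largest value of $F_i-V_i$ over period-$t$ histories. Suppose that $i$ takes some action at such a history and then follows her commitment behavior. If the action is conclusive, she loses at most $G_t$. If it is not, it is optimal by \eqref{eq:opt}, so she loses at most $V_i+\Delta_{t+1}$. Since $V_i\ge0$, we get $\Delta_t\le\max\{G_t,\Delta_{t+1}\}$. Because $G_t$ is nonincreasing and $\Delta_s\le P_s\to0$, it follows that $\Delta_t\le G_t$, and \eqref{eq:mix} gives the claim. Finally, for either labeling of the players,
\[
V_j(h)\le W_j(h)\le W_i(h)+\gamma P_t\le V_i(h)+\Gamma_t.\qedhere
\]
\end{proof}

\paragraph{Building and losing a reputation} Let $\pi(h)$ be the posterior probability of the types in Assumption~\ref{ass:main}(ii), and let $L(h):=\log(1/\pi(h))\ge0$. If $x$ is player 1's predicted action at a history $h$ of period $t\le T$, and the players choose $(a,b)$, then
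\begin{equation}\label{eq:bayes}
L(h,a,b)=L(h)+\log\frac{x(a)}{f_t(a)}.
\end{equation}
The next lemma is the main step. A bound on player 2's loss that is affine in $L$ can be carried back one period at very little cost. Let $\beta_t:=\rho_t+4\theta_t\Gamma_t$.

\begin{lemma}[One period]\label{lem:step}
Let $t\le T$, and let $\kappa>0$ and $Z$ satisfy $\kappa\ge4\Gamma_t$ and $Z\ge2\Gamma_t$. If $V_2\le\kappa L+Z$ at all histories of period $t+1$, then at every period-$t$ history $h$,
\[
V_2(h)\le\kappa L(h)+Z+\rho_t\theta_t+\frac{9m\beta_t^2}{\kappa\theta_t}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $t$. Put $u:=V_2(h)-\kappa L(h)-Z$, and suppose that $u>0$, as otherwise there is nothing to prove. If player 1 had a conclusive action at $h$, Lemma~\ref{lem:align} would give $V_2(h)\le G+\Gamma\le Z$. So she has none, and by \eqref{eq:opt} all her actions are optimal at $h$.

Let $x$ and $y$ be the predicted actions at $h$, and define
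\[
Q_i(a):=\sum_b y(b)\big[\rho\,\ell_i(a,b)+V_i(h,a,b)\big].
\]
Then $Q_1$ is constant in $a$. By Lemma~\ref{lem:align}(b), $|Q_1-Q_2|\le\gamma\rho+\Gamma_{t+1}\le\Gamma$. Hence $Q_2(a')\le Q_2(a)+2\Gamma$ for all $a$ and $a'$. Player 2 can play $y$ and then continue optimally, so for every $a$,
\[
V_2(h)\le\sum_{a'}x(a')Q_2(a')\le Q_2(a)+2\Gamma\,(1-x(a)).
\]
By \eqref{eq:bayes} and the hypothesis, $Q_2(a)\le\rho+\kappa L(h)+Z-\kappa\log(f(a)/x(a))$. Since $u>0$,
\begin{equation}
\kappa\log\frac{f(a)}{x(a)}\le\rho+2\Gamma\,(1-x(a))\qquad\text{for every }a.\tag{BUILD}\label{eq:build}
\end{equation}

This forces $x$ to be close to $f$. Let $d:=\sum_a(f(a)-x(a))^+$ be their total variation distance, so that $1-x(a_1^*)\le\theta+d$. We have $f(a)-x(a)\le f(a)\log(f(a)/x(a))$, and the right side of \eqref{eq:build} is nonnegative. Therefore
\[
\kappa d\le\sum_a f(a)\big[\rho+2\Gamma(1-x(a))\big]
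\le\rho+2\Gamma\big[1-f(a_1^*)x(a_1^*)\big]
\le\rho+2\Gamma(2\theta+d).
\]
As $\kappa\ge4\Gamma$, this gives $d\le2\beta/\kappa$.

Player 2 can also play $a_2^*$ and then continue optimally. Using \eqref{eq:bayes} and the hypothesis again,
\begin{equation}
u\le\rho\,(\theta+d)+\kappa\sum_a x(a)\log\frac{x(a)}{f(a)}.\tag{ERODE}\label{eq:erode}
\end{equation}
Every action has probability at least $\theta/m$ under $f$, and the positive and negative parts of $x-f$ each sum to $d$. So $\log z\le z-1$ yields
\[
\sum_a x(a)\log\frac{x(a)}{f(a)}\le\sum_a\frac{(x(a)-f(a))^2}{f(a)}\le\frac{2md^2}{\theta}.
\]
Substituting in \eqref{eq:erode}, and using $\rho\le\beta$ and $2\le m/\theta$,
\[
u\le\rho\theta+\frac{2\beta^2}{\kappa}+\frac{8m\beta^2}{\kappa\theta}\le\rho\theta+\frac{9m\beta^2}{\kappa\theta}.\qedhere
\]
\end{proof}

In \eqref{eq:build} we may pick the action that does most for player 1's reputation, because she is indifferent among her actions and player 2 nearly shares her payoff. In \eqref{eq:erode} her action is averaged out, and the first-order effects on her reputation cancel. The remainder is quadratic only because $f$ has full support. With a pure type, the sum in \eqref{eq:erode} would be infinite whenever $x\ne f$.

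\begin{lemma}[Loss and reputation]\label{lem:bound}
Let $R_t:=\sum_{s\ge t}\beta_s^2/\theta_s$. For every history $h$ of a period $t\le T$, and every $\kappa>0$ with $\kappa\ge4\Gamma_t$,
\[
\max_i V_i(h)\le\kappa L(h)+\frac{9mR_t}{\kappa}+4\Gamma_t+P_{T+1}.
\]
\end{lemma}

\begin{proof}
Take a finite $T'$ with $t\le T'\le T$. In period $T'+1$ we have $V_2\le P_{T'+1}\le\kappa L+Z$, where $Z:=2\Gamma_t+P_{T'+1}$. Since $\Gamma_s$ is nonincreasing, we may apply Lemma~\ref{lem:step} in periods $T',T'-1,\dots,t$, each time adding its error term to $Z$. This gives
\[
V_2(h)\le\kappa L(h)+2\Gamma_t+P_{T'+1}+S_t+9mR_t/\kappa.
\]
Now use $S_t\le\Gamma_t$ and $V_1(h)\le V_2(h)+\Gamma_t$, and let $T'$ increase to $T$.
\end{proof}

The tremble rate has to balance two errors. Roughly $1/r$ periods matter, and if the rate in those periods is about $\theta$, then $R_1$ is of order $r/\theta+\theta^3/r$. Trembles must be frequent enough to mask the normal type's errors, but rare enough to keep the two players' values aligned. The schedule $1/\sqrt t$ does both for all small $r$ at once.

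\begin{proof}[Proof of Proposition~\ref{prop:main}]
The weights are nonincreasing and sum to one, so $\rho_t\le\min\{r,1/t\}\le\sqrt{r/t}$. Thus $\sum_t\rho_t^2/\theta_t\le\sqrt r$. Since $\sum_{t\le s}\theta_t\le2\sqrt s$, splitting the sum at $t=1/r$ gives $S_1\le3\sqrt r$. The same inequality gives
\[
\sum_t\theta_tS_t^2\le S_1\sum_s\rho_s\theta_s\sum_{t\le s}\theta_t\le2S_1\le6\sqrt r.
\]
With $\gamma=0$ we have $\Gamma_t=\rho_t+2S_t$ and $\beta_t\le5\rho_t+8\theta_tS_t$. Hence
\begin{equation}\label{eq:sums}
\Gamma_1\le7\sqrt r,\qquad R_1\le50\sum_t\frac{\rho_t^2}{\theta_t}+128\sum_t\theta_tS_t^2\le818\sqrt r.
\end{equation}
If $\Lambda\sqrt r>1$, the claimed bound exceeds one and holds trivially. Otherwise set $\kappa:=90\sqrt{m/\Lambda}\,r^{1/4}$, so that $\kappa\ge90\sqrt r\ge4\Gamma_1$. At the initial history $L\le\Lambda$, and Lemma~\ref{lem:bound} bounds both losses by $(90+82+28)\sqrt{m\Lambda}\,r^{1/4}+P_{T+1}$.
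\end{proof}

\paragraph{Pure types revisited} The tremblers need not be the only commitment types, and no type needs to randomize. To see the second point, draw an integer $M\ge1$ with $\Pr(M\ge t)=1/t$. Draw actions for periods $1,\dots,M$ as the trembler would, and use $a_i^*$ afterwards. This defines a distribution on countably many pure strategies. Each ignores the opponent and is eventually constant, so each is a finite automaton. Call it the \emph{automaton distribution}.

\begin{proposition}[Other perturbations]\label{prop:pure}
Suppose that interests are identical and $\theta_t=1/\sqrt t$. Fix the priors, with $\e_1,\e_2>0$, and let $r\to0$.
\begin{itemize}
\item[(i)] Suppose each player's commitment types are the trembler, with positive probability, and finitely many arbitrary pure strategies. Then uniformly over Nash equilibria, player $i$'s loss is at most $\e_j+o(1)$, where $j\ne i$.
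\item[(ii)] Suppose each player's commitment type is drawn from the automaton distribution. Then under discounting, or equal weights on a finite horizon, both losses converge to zero uniformly over Nash equilibria.
\end{itemize}
\end{proposition}

Some term like $\e_j$ in part (i) is unavoidable, since the opponent may really be committed to a bad action. Part (i) says that adding one type for each player extends the conclusion of \citet{as} to all mixed equilibria of games with identical interests. Part (ii) shows that finiteness cannot be dropped from Proposition~\ref{prop:finite}.

\section{Misaligned Interests}\label{sec:mis}

We now let the players' payoffs differ. The gap $\Gamma_t$ between their values then stays positive as they become patient, and each tremble gives the equilibrium another chance to use it. We compensate by making trembles rarer.

\begin{proposition}[Small misalignment]\label{prop:mis}
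Fix $\bar\gamma\in(0,1)$. Suppose that payoffs are discounted and Assumption~\ref{ass:main} holds with $T=\infty$ and $\theta_t=\min\{1,1/(\bar\gamma t)\}$. There is $\bar\delta<1$, depending only on $\bar\gamma$, such that if $\delta\ge\bar\delta$ and $\gamma\le\bar\gamma$, then in every equilibrium each player's loss is at most
\[
110\sqrt{m\Lambda\,\bar\gamma\,\big(2+\log(1/\bar\gamma)\big)}.
\]
\end{proposition}

The order of limits is what matters here. The bound holds for all high discount factors in a fixed stage game, and it vanishes with $\bar\gamma$. If a game with identical interests has a unique efficient profile, that profile remains best for both players in all nearby games. So for any prior and any tolerance, one perturbation makes patient players approximately efficient throughout an open set of stage games.

Table~\ref{tab:sum} collects the conclusions for the boat game.

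\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}p{4.4cm}p{5.2cm}p{3.7cm}@{}}
\toprule
&\textbf{finitely many pure types}&\textbf{tremblers}\\
\midrule
one-sided, Nash&No (Lemma~\ref{lem:wait})&No (Lemma~\ref{lem:wait})\\
one-sided, perfect Bayesian&No for the type ``always $C$'' \citep{ct}&Yes (Proposition~\ref{prop:main})\\
two-sided, Nash&No (Proposition~\ref{prop:finite})&Yes (Proposition~\ref{prop:main})\\
\bottomrule
\end{tabular}
\caption{Does a small perturbation force patient players to cooperate in Example~\ref{ex:boat}?}\label{tab:sum}
\end{table}

\section{Conclusion}

Reputation can force two equally patient players with identical interests to coordinate, even when they move simultaneously, observe each other perfectly, and are free to randomize. What matters is the kind of reputation available. A reputation for flawless conduct can be lost in one period, and inefficient equilibria exploit this. A reputation for usually doing the right thing is harder to lose, and it selects efficiency.

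\paragraph{General common interests} Proposition~\ref{prop:mis} is uninformative when misalignment is large, and it does not give exact efficiency for any fixed $\gamma>0$. The obstacle is that continuation play can move player 2's value while leaving player 1 indifferent. We do not know whether some other perturbation forces cooperation in all games with common interests.

\paragraph{More players} Lemma~\ref{lem:align} uses the fact that a player known to be committed leaves her opponent with a decision problem. With three players, the other two still face a game, and they may react to her trembles by miscoordinating. Whether our result extends to larger teams is open.

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Consider a sequence of perturbations of Example~\ref{ex:boat}, each with at most $n$ commitment types in total, all pure. Call it \emph{vanishing} if $\delta\to1$ and $\e:=\max_i\e_i\to0$ along it. Call a sequence of functions on a fixed compact box \emph{negligible} if their sup norms and Lipschitz constants tend to zero. We suppress the index of the sequence.

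\smallskip\noindent\emph{Claim.} For every vanishing sequence and every compact interval $I\subset(0,1)$, there are negligible functions $e_1,e_2$ on $I$ such that, far enough along the sequence, $(v+e_1(v),v+e_2(v))$ is a Nash equilibrium payoff for every $v\in I$.

\smallskip
The proposition follows. If it failed, the counterexamples would form a vanishing sequence, contradicting the claim at any $v<\min\{\eta,1\}$.

We prove the claim by induction on $n$. After splitting the sequence into at most four subsequences, we may assume that the set of players who have commitment types is constant. Suppose that this set is empty, as it is when $n=0$. For $\delta\ge1/2$, every $v\in[0,1]$ is the discounted average of a sequence of zeros and ones. Playing the corresponding sequence of the stage equilibria $(D,D)$ and $(C,C)$, regardless of history, gives $(v,v)$.

Otherwise let $q:=\sqrt\e$. For each player who has commitment types, pick one of them. Call its first-period action \emph{rare} and the other action \emph{usual}. Let her normal type mix so that the rare action has total probability $q$. Eventually $\e<q<1/2$, so this is possible and her normal type uses both actions. Each first-period outcome leads to a perturbed game with independent types and commitment probabilities at most $\e/q\to0$. If some player takes a usual action, at least one type is eliminated, and the induction hypothesis applies to the continuation game.

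Fix a compact interval $J\subset(0,1)$ with $I$ in its interior. After an outcome that includes a usual action, \emph{continuing with $k\in J$} means playing the equilibrium that the induction hypothesis associates with $k$. Including the first period, whose weight is $1-\delta$, each normal player then receives $k$ plus a negligible function of $k$. Below, $\approx$ denotes equality up to a negligible function of $v\in I$ and of two parameters in $J$.

\smallskip\noindent\emph{Case 1: both players have commitment types.} Continue with $v$ if both actions are usual, and with $k_i$ if only player $i$'s action is rare. If both are rare, play any fixed Nash equilibrium of the continuation game. Since $q\to0$, the normal player $i$ gets $\approx k_i$ from her rare action and $\approx v$ from her usual one. The two indifference conditions take the form $k_1\approx v$ and $k_2\approx v$.

\smallskip\noindent\emph{Case 2: only one player, say 1, has commitment types.} Let player 2 play $C$ with probability $v$. If player 1's action is usual and his is $b\in\{C,D\}$, continue with $k_b$. If her action is rare, use Lemma~\ref{lem:wait}, with $N=0$ when $b=C$ and with the largest admissible $N$ when $b=D$. Eventually $N=0$ is admissible, and the largest admissible $N$ has $\delta^N\to0$. The normal player 1 therefore gets $\approx v$ from her rare action and $\approx vk_C+(1-v)k_D$ from her usual one. Player 2 gets $\approx k_b$ from $b$. The indifference conditions are $vk_C+(1-v)k_D\approx v$ and $k_C-k_D\approx0$. Adding $1-v$ times the second to the first, and subtracting $v$ times the second from the first, gives an equivalent system of the form $k_C\approx v$ and $k_D\approx v$.

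\smallskip
In both cases, exact indifference is a system $k=(v,v)+\varphi(v,k)$ in the unknown $k\in J^2$, with $\varphi$ negligible. Eventually, for every $v\in I$, the right side is a contraction of $J^2$ into itself. Let $k(v)$ be its fixed point. If $\lambda\to0$ is the Lipschitz constant of $\varphi$ in the sup norm, then $k(\cdot)$ has Lipschitz constant at most $(1+\lambda)/(1-\lambda)$. Hence $k(v)-(v,v)=\varphi(v,k(v))$ is negligible. With these parameters, both normal players are indifferent in the first period, and play after each first-period outcome is a Nash equilibrium given the posteriors. The whole profile is thus a Nash equilibrium, and each payoff is $v$ plus a negligible function of $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
\emph{Part (i).} The tremblers give both predicted behaviors full support. So $V_i$, $F_i$, and $W_1=W_2$ are defined as before, and \eqref{eq:opt} and \eqref{eq:mix} hold. Suppose each player has at most $n$ pure types. A player can rule out all of hers within $n$ periods, by always choosing an action that some surviving pure type does not prescribe.

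Let player 1 do this in periods $1,\dots,n$ and then continue optimally, and let $h$ be the random history reached after period $n$. By \eqref{eq:mix}, $V_1(h)\le W_2(h)\le V_2(h)+\mu_2(h)$. The posterior $\mu_2$ is a martingale under any strategy of player 1. Hence
\[
V_1(\varnothing)\le nr+\Ex[V_1(h)]\le nr+\e_2+\Ex[V_2(h)].
\]
From $h$, let player 2 rule out his pure types in the next $n$ periods and then continue optimally. This gives $V_2(h)\le nr+\max_{h'}V_2(h')$, where $h'$ ranges over histories of period $2n+1$ at which no pure type of either player survives.

From such an $h'$ on, we are in the leading case of Assumption~\ref{ass:main}. The proofs of Lemmas~\ref{lem:align}--\ref{lem:bound} at a history involve only its successors, so the lemmas apply at $h'$. Let $p$ be the prior probability of player 1's trembler. Its posterior at $h'$ is at least $p\prod_{t\le2n}(\theta_t/m)$, so $L(h')$ is bounded by a constant that depends on neither $r$ nor the equilibrium. Lemma~\ref{lem:bound} with $\kappa=28r^{1/4}$, together with \eqref{eq:sums}, gives $V_2(h')=O(r^{1/4})$. Thus $V_1(\varnothing)\le\e_2+O(r^{1/4})$. Exchanging the players' roles gives the bound for player 2.

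\emph{Part (ii).} Treat $M$ as part of the label of a type. Given $M$ and a period-$t$ history, a committed player acts as the trembler if $M\ge t$ and plays $a_i^*$ otherwise. The event $M\ge t$ has positive posterior probability at every such history. So Assumption~\ref{ass:main}(i) holds. Assumption~\ref{ass:main}(ii) holds for every finite $T$, using the types with $M\ge T$ and $p=\e_1/T$.

Take $T=\lceil r^{-2}\rceil$. Under discounting $P_{T+1}=(1-r)^T\le e^{-1/r}$, and with equal weights on a finite horizon $P_{T+1}=0$. Proposition~\ref{prop:main} then bounds both losses by $O\big(r^{1/4}\sqrt{\log(1/r)}\big)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mis}]
Let $\xi:=\bar\gamma(2+\log(1/\bar\gamma))\ge2\bar\gamma$. We may assume that $\Lambda\xi\le1$, since otherwise the bound exceeds one. Let $t_0:=\lceil\bar\gamma/r\rceil$. As $\delta\to1$ we have $t_0\to\infty$ and $S_1\to0$. So we can choose $\bar\delta$, depending only on $\bar\gamma$, such that for all $\delta\ge\bar\delta$,
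\[
t_0\ge1/\bar\gamma,\qquad r+2\theta_{t_0}\le\bar\gamma,\qquad r+2S_1\le\bar\gamma.
\]
Then $\Gamma_1\le3\bar\gamma$. For $t\ge t_0$ we have $\theta_t=1/(\bar\gamma t)$, $\rho_t=rP_t$, and $S_t\le\theta_{t_0}P_t$, so $\Gamma_t\le3\bar\gamma P_t$. Consequently
\[
R_{t_0}\le\sum_{t\ge t_0}\Big(\frac{2\rho_t^2}{\theta_t}+32\,\theta_t\Gamma_t^2\Big)
\le2\bar\gamma\sum_t t\rho_t^2+288\,\bar\gamma\sum_{t\ge t_0}\frac{P_t^2}{t}.
\]
The first sum on the right is at most one, because $t\rho_t\le1$. In the second, the terms with $t\le1/r$ contribute at most $1+\log(1/\bar\gamma)$, and the others at most $r\sum_tP_t=1$. Thus $R_{t_0}\le2\bar\gamma+288\xi\le289\xi$.

Let player 1 play $f_t$ in every period $t<t_0$ and then continue optimally. Those periods cost her at most $r(t_0-1)\le\bar\gamma$. By \eqref{eq:bayes} and Jensen's inequality, the expected change in $L$ in each of them is $\sum_af_t(a)\log(x(a)/f_t(a))\le0$. So the history $h$ reached in period $t_0$ satisfies $\Ex[L(h)]\le\Lambda$.

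Set $\kappa:=51\sqrt{m\xi/\Lambda}$. Since $\Lambda\xi\le1$, we have $\kappa\ge51\xi\ge4\Gamma_{t_0}$. Applying Lemma~\ref{lem:bound} at $h$ gives
\[
V_1(\varnothing)\le\bar\gamma+\kappa\Lambda+\frac{9\cdot289\,m\xi}{\kappa}+12\bar\gamma=102\sqrt{m\Lambda\xi}+13\bar\gamma.
\]
By Lemma~\ref{lem:align}(b), $V_2(\varnothing)\le V_1(\varnothing)+3\bar\gamma$. Finally $16\bar\gamma\le8\xi\le8\sqrt{m\Lambda\xi}$, so both losses are at most $110\sqrt{m\Lambda\xi}$.
\end{proof}

\end{document}
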